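\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}

\title{Universality of Voter Model Perturbations in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman, Ravishankar and Schertzer obtained the continuum voter model perturbation as the scaling limit of nearest neighbor voter models with bulk and boundary nucleations, and conjectured that it is universal. We prove this for every aperiodic voter kernel with finite variance and every nucleation rule that samples a fixed number of sites at a finite mean distance. Time may be discrete or continuous, and no monotonicity or symmetry is assumed. The parameters of the limit are averages of the nucleation rule over the equilibrium interface of the unperturbed voter model. We also allow arbitrary initial density profiles and color dependent bulk noise, prove convergence of the density process in the Skorohod topology, and determine when two models have the same limit. Under our assumptions the dual paths need not converge to the Brownian net. The proof instead compares two particle systems directly, one short time interval after another.
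\end{abstract}

\section{Introduction}

\subsection{General voter model perturbations}

A voter model perturbation (VMP) is a particle system whose update rule differs slightly from that of a voter model. In dimensions $d\ge3$, Cox, Durrett and Perkins \cite{CDP13} showed that the rescaled densities of such systems solve a reaction diffusion equation. In dimension one the limit is random. Newman, Ravishankar and Schertzer \cite{NRS17} constructed it by coloring the Brownian net \cite{SS08,NRS10} with killing \cite{NRS15}, and called it the continuum voter model perturbation (CVMP). The case without boundary nucleation goes back to \cite{FINR06}.

The main theorem of \cite{NRS17} gives convergence of finite dimensional distributions for {\it simple} VMP's started from i.i.d.\ colors. These are the discrete time models in which a site consults only its two nearest neighbors. It is conjectured in \cite[Section 1.6]{NRS17} that general kernels and nucleation rules lead to the same object, and the question of what its parameters would be is left open. See also \cite[Section 8.1]{SSS17}.

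The closest later results are due to Sun, Swart and Yu. In \cite{SSY21}, building on \cite{SSY19} and extending \cite{AS11}, they showed under a second moment condition that a single interface of the weakly biased voter model converges to a Brownian motion with drift. That model has two colors, is monotone, and uses the same kernel for voting and for selection. The case of two different kernels is raised as a problem in \cite{SSY19}. In \cite{SSY24} they proved that branching-coalescing walks converge to the Brownian net when the increments have a moment of order larger than three and a branching consists of two independent increments. They note that general branching calls for new techniques. Convergence of the relevant branching points, on which the coloring in \cite{NRS17} is based, is not part of their theorem. Convergence to the net is also known for two further models with non-crossing paths \cite{EFS17,RS26}.

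In this paper we prove the conjecture of \cite{NRS17} and compute the limiting parameters.

\subsection{The model. Effective nucleation rates}

The colors are $1,\dots,q$, and $e_i\in\R^q$ is the point mass at color $i$. Let $K$ be a probability distribution on $\Z$ and $Q$ one on $\Z^N$. Throughout, $Y=(Y_0,\dots,Y_N)$ has law $K\otimes Q$. Let $\eps=\eps_n\to0$. In the $n$-th model $(\eta_t)$, a site $x$ that is updated in the configuration $\eta$ receives a color with law
\begin{equation}\label{model}
(1-b_n-\kappa_n)\underbrace{\E\, e_{\eta(x+Y_0)}}_{\text{voter noise}}
+\,b_n\underbrace{\E\, g^n_{\eta(x+Y_1),\dots,\eta(x+Y_N)}}_{\text{boundary noise}}
+\,\kappa_n\underbrace{\E\, p^n_{\eta(x+Y_1),\dots,\eta(x+Y_N)}}_{\text{bulk noise}} .
\end{equation}
Here $g^n_{c_1,\dots,c_N}$ and $p^n_{c_1,\dots,c_N}$ are probability vectors, $g^n_{i,\dots,i}=e_i$, and the three weights are nonnegative. This is the decomposition of \cite{NRS17}, except that the bulk noise may depend on the sampled colors. In {\it discrete time} all sites are updated independently at the times $1,2,\dots$. In {\it continuous time} they are updated according to independent rate one Poisson clocks.

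A {\it walk} makes a step with law $K$ at each integer time, or at rate one, according to the setting. Let $m$ and $\sigma^2$ be the mean and variance of its displacement in one unit of time. The {\it position} of site $x$ at time $s$ is $\eps(x+ms)/\sigma$, and the rescaled coloring is
$$
\theta_n(x,t):=\eta_T\big(\lfloor \sigma x/\eps-mT\rfloor\big),\qquad x\in\R,\ t\ge0,
$$
where $T=\lfloor t/\eps^2\rfloor$ in discrete time and $T=t/\eps^2$ in continuous time.

Let $\M$ be the space of {\it profiles}, i.e., measurable maps from $\R$ to the probability vectors, with the weak-$*$ topology of $L^\infty$. It is compact and metrizable. We identify a coloring $\theta$ of $\R$ with the profile $e_{\theta(\cdot)}$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $K$ has a finite second moment, and the difference of two independent walks is irreducible on $\Z$.
\item[(A2)] $\E|Y_k|<\infty$ for $1\le k\le N$.
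\item[(A3)] $b_n/\eps_n\to b$ and $\kappa_n/\eps_n^2\to\kappa$ with $b,\kappa\in[0,\infty)$, and $g^n\to g$, $p^n\to p$.
\item[(A4)] $\theta_n(\cdot,0)$ converges in probability to a deterministic profile $\lambda\in\M$.
\end{itemize}

The effect of one boundary nucleation, relative to a voter update, is
$$
h(c_0,\dots,c_N):=g_{c_1,\dots,c_N}-e_{c_0}.
$$
It vanishes on constant tuples. We write $\eta(x+Y)$ for $(\eta(x+Y_k))_{0\le k\le N}$.

\begin{prop}\label{beta}
Assume (A1) and (A2). For $i\ne j$, let $\eta^{i,j}_t$ be the unperturbed voter model started with color $i$ on $\{x\le0\}$ and color $j$ on $\{x>0\}$. Then
$$
\beta_{i,j}:=\lim_{t\to\infty}\ \sum_{x\in\Z}\E\, h\big(\eta^{i,j}_t(x+Y)\big)
$$
exists in $\R^q$. Its coordinates add up to zero, and $\beta_{i,j}(c)\ge0$ for $c\notin\{i,j\}$.
\end{prop}

We define the {\it effective rates} of boundary and bulk nucleation by
\begin{equation}\label{rates}
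\gamma_{i,j}:=\frac b\sigma\,\beta_{i,j}\quad(i\neq j),\qquad \gamma_{i,i}:=0,\qquad \mu_i:=\kappa\,(p_{i,\dots,i}-e_i).
\end{equation}
In \cite{CDP13} the reaction term is an average over a stationary state of the voter model. Here that role is played by the equilibrium interface of \cite{CD95,BMV07}.

\subsection{Convergence to the continuum VMP}

\begin{teo}\label{main}
Assume (A1)--(A4), in discrete or continuous time.
\begin{enumerate}
\item (Scaling Limit) There is a random coloring $\theta$ of $\R\times(0,\infty)$, whose finite dimensional distributions depend only on $(\gamma,\mu,\lambda)$, such that for deterministic points $z^l_n\to z^l\in\R\times(0,\infty)$,
$$
\big(\theta_n(z^1_n),\dots,\theta_n(z^k_n)\big)\to\big(\theta(z^1),\dots,\theta(z^k)\big)\quad\text{in law}.
$$
\item (Density Process) The processes $(\theta_n(\cdot,t))_{t\ge0}$ converge in law in the Skorohod space $D([0,\infty),\M)$. The limit law depends only on $(\gamma,\mu,\lambda)$.
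\item (Identification) Suppose that $\lambda$ is constant and that $p_{i,\dots,i}=p^*$ for all $i$. Then $\theta$ has the finite dimensional distributions of the CVMP of \cite{NRS17} with parameters $(b^*,\kappa,g^*,p^*,\lambda)$, where $b^*$ is any number larger than $\max_{i,j,c}|\gamma_{i,j}(c)|$ and
\begin{equation}\label{gstar}
g^*_{i,j}=\frac{e_i+e_j}2+\frac{\gamma_{i,j}}{2b^*}.
\end{equation}
\item (Classification) Two models have the same limit for every $\lambda$ if and only if they have the same effective rates $(\gamma,\mu)$.
\end{enumerate}
\end{teo}

The next statement extends the measure-valued invariance principle of \cite{SSY21} from the biased voter model to arbitrary rules. Here and below, $W$ is a standard Brownian motion.

\begin{cor}\label{interface}
Suppose in addition that $q=2$, $\mu=0$, and that $\lambda$ is $e_1$ on $(-\infty,0)$ and $e_2$ on $(0,\infty)$. Then the limiting profile at time $t$ is $e_1$ to the left of $W_t+\gamma_{1,2}(1)\,t$ and $e_2$ to the right of it.
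\end{cor}

Finite variance is needed for the diffusive scaling itself. In the Appendix we show that (A2) cannot be dropped, that all finite range perturbations of the appropriate size have the form (\ref{model}), and we compute $\beta$ in several examples.

\begin{rmk}\label{remainder}
In discrete time, Theorem \ref{main} remains true if the laws (\ref{model}) are modified by $o(\eps^2)$, uniformly in $x$ and $\eta$. This covers the error term allowed in the voter noise in \cite[Section 1.2]{NRS17}. The proof is given after Lemma \ref{size}.
\end{rmk}

\subsection{Duality to branching-coalescing random walks}\label{duality}

We use the usual graphical construction. Each update $(x,s)$ independently receives a copy of $Y$, a uniform random variable, and a type. The type is voter, boundary or bulk, with probabilities $1-b_n-\kappa_n$, $b_n$ and $\kappa_n$. Updates of the last two types are called {\it marks}. A voter update copies $\eta_{s-}(x+Y_0)$. A mark uses its uniform variable to draw a color from $g^n$ or $p^n$. In discrete time $\eta_t=\eta_{\lfloor t\rfloor}$, so that $\eta_{s-}=\eta_{s-1}$. We write $\nu(ds)$ for the intensity of updates at a site: counting measure on $\{1,2,\dots\}$ or Lebesgue measure.

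Every update, including every mark, has a {\it voter arrow} from $(x,s)$ to $(x+Y_0,s-)$. A mark also has {\it branch arrows} to $(x+Y_k,s-)$, $1\le k\le N$. Paths run backward in time and take one arrow at each update they meet. {\it Voter paths} take only voter arrows, and they form a system of coalescing walks. Copying along all voter arrows defines an unperturbed voter model $\eta^0$ with $\eta^0_0=\eta_0$.

The {\it cluster} of $(x,t)$ is the union of all paths from $(x,t)$ down to time $0$, and its {\it endpoints} are its sites at time $0$. By comparison with a branching process, it contains finitely many updates. These updates and the initial colors of the endpoints determine $\eta_t(x)$. Unlike in \cite{NRS17}, paths are not stopped at bulk marks. Consequently, two clusters that intersect have a common endpoint.

\subsection{Method and perspectives}

If some moment of $K$ of order less than three is infinite, the rescaled collection of all voter paths is not tight in the Brownian web topology \cite{BMSV06}. Theorem \ref{main} therefore cannot be proved through convergence to the net. We use Lindeberg's replacement method instead. Given two models with the same effective rates, we run the first up to time $j\delta$ and the second afterwards, and we compare consecutive values of $j$.

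Three facts make this work. The first model has a bounded density of color boundaries at positive times. The dual of the second model has a bounded expected number of particles, and at most times they are far apart. Finally, over a time $\delta$, the conditional law of the color of one site is determined by $(\gamma,\mu)$ up to an error of order $\delta^{3/2}$. The results of \cite{NRS17} are used only for item 3 of the theorem.

We do not prove that the duals of the models (\ref{model}) converge to the net under stronger moment assumptions. Nor do we treat interface tightness at fixed $\eps$, which is the form in which \cite{SSY19} poses the problem of different kernels.

\subsection{Outline of the rest of the paper}

Section \ref{walks} concerns coalescing walks and contains the proof of Proposition \ref{beta}. Section \ref{apriori} gives the bounds on color boundaries and on clusters. Theorem \ref{main} and Corollary \ref{interface} are proved in Section \ref{convergence}.

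We fix a time horizon $t^*$. In Sections \ref{apriori} and \ref{convergence} all lattice times are at most $t^*/\eps^2$. Constants $C$ may depend on the models and on $t^*$, but not on $n$ or on the initial configuration. We write $\|\cdot\|$ for the $\ell^1$ norm and $\varphi_u$ for the density of $W_u$.

\section{Coalescing random walks}\label{walks}

\subsection{Two walks}

Let $D_t$ be the difference of two coalescing walks, with $D_0=y$ under $\P_y$. It is a symmetric irreducible random walk with variance $2\sigma^2$ per unit time, stopped at its hitting time $\tau$ of $0$.

We need two classical facts about a symmetric irreducible discrete time walk on $\Z$ with transition operator $P$ and finite step variance $v$ \cite[\S\S28, 29, 32]{Spi76}. The probability of no return to the origin in $t$ steps is $O(t^{-1/2})$. Moreover, the potential kernel multiplied by $v$ is an even function $a\ge0$ with
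\begin{equation}\label{potential}
a(0)=0,\qquad Pa=a+v1_{\{0\}},\qquad a(y)/|y|\to1\ \text{ as }|y|\to\infty .
\end{equation}
We apply these to the difference walk. In continuous time we apply them to the walk with step law $(K(y)+K(-y))/2$, of which the difference walk is a rate two Poissonization.

\begin{lem}\label{two}
For all $y$ and $t$,
$$
\P_y(\tau>t)\le \frac{C|y|}{\sqrt{1+t}},\qquad \E_y|D_t|\le C|y|,\qquad \E_yD_t^2\le y^2+C|y|\sqrt t .
$$
Furthermore, $\E_y|D_t|\to a(y)$ as $t\to\infty$, and $\omega(y):=\sup_t\E_yD_t^-$ is $o(y)$ as $y\to+\infty$.
\end{lem}

\begin{proof}
The bound on returns gives $\P_y(\tau>t)=O(t^{-1/2})$ for each possible step $y$. The function $y\mapsto\P_y(\tau>t)$ is even, and it is subadditive, as one sees from coalescing walks started at $0$, $y$ and $y+y'$. Irreducibility gives the first bound for $y=1$, and subadditivity gives it for all $y$. The third bound follows from $\E_yD_t^2=y^2+2\sigma^2\E_y(t\wedge\tau)$.

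Both $D_t$ and $a(D_t)$ are martingales. For every $u>0$ there is $C_u$ such that $\big||x|-a(x)\big|\le ua(x)+C_u1_{x\ne0}$. Hence
$$
\big|\E_y|D_t|-a(y)\big|\le ua(y)+C_u\P_y(\tau>t).
$$
Together with $2\E_yD_t^-=\E_y|D_t|-y$, this implies the remaining claims.
\end{proof}

The next lemma is standard (compare \cite{NRS05}). We recall the argument because only two moments are available.

\begin{lem}\label{donsker}
Let $\eps\to0$ and $\eps^2T\to\delta>0$. Let $X^1,\dots,X^k$ be coalescing walks with $\eps X^l_0/\sigma\to x_l$. Then $(\eps(X^l_T-mT)/\sigma)_{l\le k}$, jointly with the partition of the indices into coalesced groups, converges in law to the same data at time $\delta$ for coalescing Brownian motions started from $(x_l)$.
\end{lem}

\begin{proof}
By Lemma \ref{two}, walks with the same $x_l$ may be merged at the start. Independent walks converge to independent Brownian motions. The rescaled meeting time of a pair is at least the first time at which its rescaled distance is at most $u$. By Lemma \ref{two}, it exceeds that time by more than $u$ with probability at most $C\sqrt u$. Letting $u\to0$ shows that the pairwise meeting times converge jointly with the paths. The coalescing system is obtained by attaching each walk to the first surviving walk of lower index that it meets. The limiting meeting times are a.s.\ distinct and different from $\delta$, so this operation passes to the limit.
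\end{proof}

\subsection{Three walks}

Fix $y=(y_0,\dots,y_N)$ and let $X^0,\dots,X^N$ be coalescing walks started from $y$. Let $\Delta_t=\max_kX^k_t-\min_kX^k_t$, and let $F_t$ be the event that at least three sites are occupied at time $t$. By Lemma \ref{two}, $\E\Delta_t\le C\Delta_0$.

\begin{lem}\label{three}
$\E[\Delta_t;F_t]\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
On $F_t$, $\Delta_t$ is the diameter of three distinct walks. So it is enough to consider three independent walks, with first meeting time $\tau_3$. By Lemma \ref{two},
$$
\ell:=\limsup_{t\to\infty}\sqrt t\,\P(\tau_3>t)<\infty .
$$
The sum of the three squared differences, minus $6\sigma^2t$, is a martingale. Therefore
\begin{equation}\label{square}
\E[\Delta_t^2;\tau_3>t]\le 3\Delta_0^2+6\sigma^2\E(t\wedge\tau_3)\le(12\sigma^2\ell+o(1))\sqrt t .
\end{equation}

For three ordered Brownian motions, the product of the two gaps plus $t$ is a martingale. Their mean meeting time is thus at most the square of their initial diameter. It follows that, uniformly over all starting points,
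$$
\P(\tau_3>t)\le\frac{\Delta_0^2}{\sigma^2t}+o(1)\qquad(t\to\infty).
$$
Indeed, this is trivial if $\Delta_0^2\ge\sigma^2t$, and otherwise it follows from Lemma \ref{donsker}, translation invariance and compactness.

Let $k$ be a positive integer. The Markov property at time $t$ and (\ref{square}) give
$$
\P(\tau_3>(1+k)t)\le\frac{12\ell+o(1)}{k\sqrt t}+o(1)\,\P(\tau_3>t).
$$
Hence $\ell\le12\ell\sqrt{1+k}/k$ for every $k$, so $\ell=0$. By (\ref{square}) and the Cauchy--Schwarz inequality, $\E[\Delta_t;\tau_3>t]\to0$.
\end{proof}

\subsection{Surviving branchings}

For a nonempty proper subset $S$ of $\{0,\dots,N\}$, let $A_S(t)$ be the event that the walks with index in $S$ occupy one site $L_t$ and the others occupy one site $R_t>L_t$. Define
$$
\pi_u(dl,dr):=\frac{r-l}u\,\varphi_u(l)\varphi_u(r)\,1_{l<r}\,dl\,dr .
$$
This measure has mass $(\pi u)^{-1/2}$, and $\int(r-l)\,d\pi_u=1$. The next result is a version, for several coalescing walks, of limit theorems for a walk conditioned to avoid a point \cite{Bel70}. Its proof uses the reflection argument of Karlin and McGregor \cite{KM59}.

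\begin{prop}\label{survive}
The limit $w_y(S):=\lim_{t\to\infty}\E[R_t-L_t;A_S(t)]$ exists and is at most $C\Delta_0$. If $\eps\to0$ and $\eps^2t\to u>0$, then
$$
\frac\sigma\eps\,\E\Big[\psi\Big(\frac{\eps(L_t-mt)}\sigma,\frac{\eps(R_t-mt)}\sigma\Big);A_S(t)\Big]\ \to\ w_y(S)\int\psi\,d\pi_u ,
$$
uniformly over $1$-Lipschitz functions $\psi$ on $\R^2$ that vanish on the diagonal.
\end{prop}

\begin{proof}
First let $\psi$ be either $r-l$, or a smooth function with compact support in $\{l<r\}$ extended antisymmetrically to $\R^2$. Put
$$
\psi_\eps(l,r)=\frac\sigma\eps\,\psi\Big(\frac{\eps(l-mt)}\sigma,\frac{\eps(r-mt)}\sigma\Big).
$$
Fix $k\in S$ and $k'\notin S$, and let $Z=\psi_\eps(X^k_t,X^{k'}_t)$. Then $|Z|\le C_\psi|X^{k'}_t-X^k_t|$.

{\bf Step 1.} Fix $s\le t$. Suppose that $Z\ne0$ and that exactly one of $A_S(s)$ and $A_S(t)$ occurs. Then either $F_s$ occurs, or there are two groups at time $s$ and their order is reversed at time $t$. The Markov property and Lemma \ref{two} give
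$$
\big|\E[Z;A_S(t)]-\E[Z;A_S(s)]\big|\le C_\psi\, \mathcal E(s),\qquad \mathcal E(s):=\E[\Delta_s;F_s]+\E\,\omega(\Delta_s).
$$
We have $\omega(0)=0$, $\omega(x)=o(x)$, $\E\Delta_s\le C\Delta_0$ and $\P(\Delta_s>0)\to0$. Together with Lemma \ref{three}, this shows that $\mathcal E(s)\to0$.

{\bf Step 2.} Condition on $A_S(s)$ and on $(L_s,R_s)=(l,r)$. Two independent walks are exchangeable after they meet, and $\psi_\eps$ is antisymmetric. So the conditional mean of $Z$ is unchanged if the coalescing pair is replaced by an independent pair. Let $V,V'$ be independent displacements over time $t-s$. Since $\E\psi_\eps(l+V,l+V')=0$, this conditional mean is
$$
\E\big[\psi_\eps(l+V,r+V')-\psi_\eps(l+V,l+V')\big].
$$
It is bounded by $C_\psi(r-l)$. By the central limit theorem it converges to $(r-l)\E\,\partial_2\psi(W_u,W_u')$, where $W'$ is an independent copy of $W$. Gaussian integration by parts and antisymmetry give
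$$
\E\,\partial_2\psi(W_u,W'_u)=u^{-1}\E[W_u'\,\psi(W_u,W_u')]=\int\psi\,d\pi_u .
$$
Writing $w_s=\E[R_s-L_s;A_S(s)]$, we conclude by dominated convergence that
$$
\limsup_{\eps\to0}\Big|\E[Z;A_S(t)]-w_s\int\psi\,d\pi_u\Big|\le C_\psi\,\mathcal E(s).
$$
For $\psi=r-l$ this says that $w_t$ is Cauchy. Letting $s\to\infty$ then proves the convergence for the other functions $\psi$ considered so far.

{\bf Step 3.} Consider the law of the rescaled pair $(L_t,R_t)$ on $A_S(t)$, weighted by $R_t-L_t$. By Step 2 these measures converge vaguely on $\{l<r\}$ to $w_y(S)(r-l)\pi_u$, and their masses converge too. Hence they converge weakly on $\{l<r\}$. For $\psi$ as in the statement, the functions $\psi/(r-l)$ are uniformly bounded, and they are equicontinuous on compact subsets of $\{l<r\}$. Weak convergence is uniform over such a family.
\end{proof}

\begin{proof}[Proof of Proposition \ref{beta}]
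Let $h^S_{i,j}$ be the value of $h$ at the tuple that equals $i$ on $S$ and $j$ off $S$. Condition on $Y=y$. By duality and translation invariance, the expected number of sites $x$ at which $\eta^{i,j}_t(x+y)$ is this tuple equals
$$
\E\Big(\min_{k\notin S}X^k_t-\max_{k\in S}X^k_t\Big)^+ .
$$
This is at most $C\Delta_0$, and it differs from $\E[R_t-L_t;A_S(t)]$ by at most $\E[\Delta_t;F_t]$. By (A2) and dominated convergence,
\begin{equation}\label{betaw}
\beta_{i,j}=\sum_S\E[w_Y(S)]\,h^S_{i,j}.
\end{equation}
Each $h^S_{i,j}$ has sum zero and is nonnegative outside $\{i,j\}$.
\end{proof}

\section{Color boundaries and dual clusters}\label{apriori}

\subsection{The density of color boundaries}

In this subsection $\eta_0$ is any random configuration independent of the updates. Let
$$
I(t):=\sup_x\P(\eta_t(x)\ne\eta_t(x+1)).
$$
Call an update $(x,s)$ {\it active} if $\eta_s(x)\ne\eta_{s-}(x+Y_0)$. Along a voter path, the color changes only at active updates. An active update is either a bulk mark, or a boundary mark at which $\eta_{s-}(x+Y)$ is not constant. Thus, conditionally on all later updates, an update at time $s$ is active with probability at most
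$$
\alpha(s):=C\big(\eps I(s-)+\eps^2\big).
$$

\begin{lem}\label{density}
The following bounds hold.
\begin{enumerate}
\item $I(t)\le C\min\{(1+t)^{-1/2},\,I(0)+\eps\}$ and $\alpha(s)\le C\eps\min\{s^{-1/2},\,I(0)+\eps\}$.
\item $\P(\eta_t(x)\ne\eta^0_t(x))\le C\min\{\eps\sqrt t,\ \eps t(I(0)+\eps)\}$.
\item For $0<t'\le t\le t^*$,
$$
\P\big(\theta_n(x,t)\ne\theta_n(x',t')\big)\le \frac{C}{\sqrt{t'}}\big(|x-x'|+\sqrt{t-t'}+\eps\big).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Follow the voter paths from $(x,t)$ and $(x+1,t)$. If the colors of these points differ, then either the two endpoints have different initial colors, or one of the paths meets an active update while they are still apart. By Lemma \ref{two}, the first event has probability at most $I_0(t):=C\min\{(1+t)^{-1/2},I(0)\}$. The second has probability at most $C\int_{(0,t]}(1+t-s)^{-1/2}\alpha(s)\,\nu(ds)$. In both time settings we obtain
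$$
I\le I_0+C\eps+\mathcal VI,\qquad \mathcal VG(t):=C\eps\int_0^t(t-s)^{-1/2}G(s)\,ds .
$$
Now $\mathcal VI_0\le C\eps$, and $\mathcal V^k1(t)=(C\eps\sqrt{\pi t})^k/\Gamma(1+k/2)$ is summable in $k$, uniformly for $t\le t^*/\eps^2$. Since $I\le1$, iteration gives $I\le I_0+C\eps$. This proves item 1, because $\eps\le C(1+t)^{-1/2}$.

If $\eta_t(x)\neq\eta_t^0(x)$, the voter path from $(x,t)$ meets an active update. So item 2 follows by integrating $\alpha$.

For item 3, let $T'\le T$ be the two lattice times, and follow the voter path from the later site down to time $T'$. It meets an active update with probability at most $C\eps\sqrt{T-T'}$. The site that it reaches is independent of $\eta_{T'}$, and its mean distance from the other site is at most $C(|x-x'|/\eps+\sqrt{T-T'}+1)$. It remains to use $I(T')\le C\eps/\sqrt{t'}$.
\end{proof}

\subsection{Size and extent of a cluster}

The {\it order} of an endpoint of a cluster is the least number of branch arrows on a path leading to it. The idea of counting only the branchings that matter comes from the relevant separation points of \cite{SSS09}, and it is used for crossing walks in \cite{SSY24}. We need only a first moment version.

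\begin{lem}\label{size}
The expected number of endpoints of order $k$ of the cluster of $(x,t)$ is at most $(C\eps\sqrt t)^k/\Gamma(1+k/2)$. In particular, the expected number of endpoints is at most $1+C\eps\sqrt t$.
\end{lem}

\begin{proof}
Take a path to an endpoint of order $k$ that uses exactly $k$ branch arrows, at times $s_1>\dots>s_k$, and put $s_{k+1}=0$. The voter path leaving its $l$-th mark by the voter arrow does not meet it by time $s_{l+1}$, for otherwise the $l$-th branch arrow could be omitted. By Lemma \ref{two} and (A2), the probability of this avoidance, summed over the $N$ branch arrows, is at most $C(s_l-s_{l+1})^{-1/2}$.

These $k$ conditions involve updates in the disjoint intervals $(s_{l+1},s_l]$, and the bound does not depend on the location of the mark. Marks have intensity at most $C\eps\,\nu(ds)$. The expected number of such paths is therefore at most
$$
(C\eps)^k\int_{t\ge s_1>\dots>s_k>0}\ \prod_{l=1}^k(s_l-s_{l+1})^{-1/2}\,\nu(ds_1)\cdots\nu(ds_k).
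$$
In continuous time the integral is $(\pi t)^{k/2}/\Gamma(1+k/2)$. In discrete time it is no larger, since $j^{-1/2}\le\int_{j-1}^jv^{-1/2}dv$.
\end{proof}

By time homogeneity, the expected number of sites of a cluster at any intermediate time is also at most $C$.

We can now justify Remark \ref{remainder}. Generate the modified chain by the graphical construction, altering the outcome of each update with conditional probability $o(\eps^2)$. An alteration is independent of the later updates, so the expected number of alterations in a cluster is $o(1)$. The two chains thus agree at a given point with probability $1-o(1)$, uniformly in the point and the initial configuration. This preserves the finite dimensional limits, as well as the estimate (\ref{aldous}) below that gives tightness.

\begin{lem}\label{extent}
Let $\eps^2T\to\delta$, $R>0$ and $k\ge0$. The probability that the cluster of $(x,T)$ has an endpoint whose position is more than $(k+1)R$ away from that of $(x,T)$ is at most
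$$
\P(|W_\delta|\ge R)+\frac{C\delta^{3/2}}{R^2}+\sum_{j>k}\frac{(C\sqrt\delta)^j}{\Gamma(1+j/2)}+o(1).
$$
\end{lem}

\begin{proof}
Call a mark $(y,s)$ {\it wide} if, for some $l$, the voter paths from $(y+Y_l,s-)$ and $(y+Y_0,s-)$ end at positions more than $R$ apart. Put $Z_l=Y_l-Y_0$. By Lemma \ref{two} and Markov's inequality, conditionally on the later updates, a mark is wide with probability at most
$$
C\eps\sum_l\E\min\Big\{\frac{|Z_l|}R,\ \frac{\eps Z_l^2+|Z_l|\eps\sqrt T}{R^2}\Big\}\le C\eps\Big(\frac{\sqrt\delta}{R^2}+o(1)\Big).
$$
The inequality follows from (A2) and dominated convergence. The expected number of marks in the cluster is at most $C\eps T$. So the cluster contains a wide mark with probability at most $C\delta^{3/2}/R^2+o(1)$.

Suppose that it contains none. Replacing the last branch arrow of a path by the voter arrow, and then continuing along the voter path, moves the endpoint by at most $R$. Hence every endpoint of order at most $k$ lies within $kR$ of the endpoint of order $0$. The central limit theorem controls the latter, and Lemma \ref{size} controls the endpoints of higher order.
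\end{proof}

\section{Convergence to the continuum model. Proof of Theorem \ref{main}}\label{convergence}

Let $A$ and $B$ be two sequences of models that satisfy (A1)--(A4) with the same $(\gamma,\mu,\lambda)$. Everything else, including the time setting and the sequence $\eps_n$, may differ.

\begin{prop}\label{compare}
For all $(x_1,t_1),\dots,(x_k,t_k)\in\R\times(0,\infty)$ and all colors $c_1,\dots,c_k$,
$$
\P\big(\theta^A_n(x_l,t_l)=c_l\ \ \forall l\big)-\P\big(\theta^B_n(x_l,t_l)=c_l\ \ \forall l\big)\to0 .
$$
\end{prop}

Theorem \ref{main}(1) follows from this. Taking for $A$ and $B$ two subsequences of one sequence shows that the probabilities converge. The limits are consistent, and by the proposition they depend only on $(\gamma,\mu,\lambda)$. Lemma \ref{density}(3) allows the points to vary with $n$.

\subsection{Proof of Proposition \ref{compare}}

\begin{defin}
Let $\rho\ge1$. A jointly measurable random coloring $\vartheta$ of $\R$ is $\rho$-regular if $\P(\vartheta(x)\ne\vartheta(y))\le\rho|x-y|$ for all $x,y$.
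\end{defin}

To {\it start a model from} $\vartheta$ means to give each site the color of $\vartheta$ at its position and then to use updates independent of $\vartheta$. For a $\rho$-regular $\vartheta$ this gives $I(0)\le C\rho\eps$. To {\it read the color at} $x\in\R$ means to take the color of a site whose position is within one lattice spacing of $x$, chosen independently of $\vartheta$ and the updates. For a finite set $\Xi\subset\R$, let $N_d(\Xi)$ be the number of points of $\Xi$ that have another point of $\Xi$ within distance $d$.

In the next two propositions both models run for a rescaled time tending to $\delta\in(0,1]$. The terms $o(1)$ refer to $n\to\infty$ with $\delta,d,\rho$ fixed. They are uniform in $\vartheta$ and in sets $\Xi$ of bounded cardinality contained in a bounded interval.

\begin{prop}\label{block}
Let $d\in(0,1]$. Start $A$ and $B$ from the same $\rho$-regular $\vartheta$. Let $\Lambda^A$ and $\Lambda^B$ be the conditional laws, given $\vartheta$, of the final colors read at $\Xi$. Then
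$$
\E\|\Lambda^A-\Lambda^B\|\le C\rho\big(\delta^{3/2}d^{-3}|\Xi|+\delta N_d(\Xi)\big)+o(1).
$$
\end{prop}

\begin{prop}\label{first}
Start $A$ and $B$ from their own initial conditions. Then the laws of the final colors read at $\Xi$ differ in norm by at most $C\sqrt\delta\,|\Xi|+o(1)$.
\end{prop}

These are proved in Sections \ref{onesite} and \ref{blockproof}.

\begin{proof}[Proof of Proposition \ref{compare} (assuming Propositions \ref{block} and \ref{first})]
By Lemma \ref{density}(3) we may assume that the $t_l$ are dyadic rationals. Let $\delta\le d^2\le1$, where $\delta$ and $d^2$ are integer powers of $2$ and every $t_l$ is a multiple of $\delta$ larger than $\delta$. Put $s_j=j\delta$, and define $J$ by $s_J=\max_lt_l$. The sites of $B$ that define $\theta^B_n(x_l,t_l)$ will be called the observed sites.

{\bf Step 1. Hybrid models.} Let $U_j$ be independent and uniform on $[0,1)$. With the parameters of $A$, and with $T_j$ the lattice time corresponding to $s_j$, set
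$$
\vartheta_j(x):=\eta^A_{T_j}\big(\lfloor\sigma x/\eps-mT_j+U_j\rfloor\big),\qquad 1\le j\le J.
$$
The sites used for $x$ and $y$ are at mean distance $\sigma|x-y|/\eps$. By Lemma \ref{density}(1), $\vartheta_j$ is therefore $Cs_j^{-1/2}$-regular. Starting $A$ from $\vartheta_j$ at time $s_j$ gives back $\eta^A_{T_j}$ exactly.

In the $j$-th hybrid we run $A$ until time $s_j$, and then start $B$ from $\vartheta_j$. For an observed site at a time $s_i\le s_j$, we record the value of $\vartheta_i$ at its position. For a later one we record its color in $B$. Let $H_j$ be the probability of recording $c_1,\dots,c_k$, and let $H_0$ be this probability for $B$ itself. By Lemma \ref{density}(3), the difference in the proposition is $H_J-H_0+o(1)$.

Consider the $B$-clusters of the observed sites with $t_l\ge s_j$, and let $\Xi_j$ be the set of positions that they occupy at time $s_j$. By Lemmas \ref{size} and \ref{extent}, $\E|\Xi_j|\le C$, and $\max_{x\in\Xi_j}|x|$ is tight in $n$.

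Condition on the history up to time $s_j$, including $U_1,\dots,U_j$, and on the updates of $B$ after time $s_{j+1}$. The latter determine $\Xi_{j+1}$ and are independent of $\vartheta_j$. In hybrids $j$ and $j+1$, the recorded colors are then the same function of the colors read at $\Xi_{j+1}$ at time $s_{j+1}$. These colors are produced from $\vartheta_j$ by $B$ in one hybrid and by $A$ in the other. Proposition \ref{block} and the tightness just noted give
\begin{equation}\label{swap}
|H_{j+1}-H_j|\le Cs_j^{-1/2}\big(\delta^{3/2}d^{-3}+\delta\,\E N_d(\Xi_{j+1})\big)+o(1),\qquad 1\le j<J.
\end{equation}
In the same way, Proposition \ref{first} gives $|H_1-H_0|\le C\sqrt\delta+o(1)$.

{\bf Step 2. Dual particles are rarely close.} We claim that for large $n$,
\begin{equation}\label{crowd}
\delta\sum_{j=1}^J\E N_d(\Xi_j)\le Cd .
\end{equation}
Let $\ell=d^2/\delta$ and $\ell<j\le J$. The set $\Xi_j$ contains at least $N_d(\Xi_j)/3$ disjoint pairs of points at distance at most $d$. Two Brownian motions at such a distance meet within time $d^2$ with probability at least $\P(|W_2|\ge1)>1/3$. By Lemma \ref{donsker} and compactness, for large $n$ the voter paths from each pair coalesce by time $s_{j-\ell}$ with probability at least $1/3$.

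The voter paths from $\Xi_j$ thus occupy on average at most $\E|\Xi_j|-\E N_d(\Xi_j)/9$ sites at time $s_{j-\ell}$. By Lemma \ref{size}, branch arrows add on average at most $Cd$ further sites, and each new observed site adds at most $C$. Hence
$$
\tfrac19\,\E N_d(\Xi_j)\le\E|\Xi_j|-\E|\Xi_{j-\ell}|+Cd+C\,\#\{l:s_{j-\ell}\le t_l<s_j\}.
$$
On summing over $j$, the differences telescope to at most $C\ell$. The last terms also add up to at most $C\ell$, and so do the terms $\E N_d(\Xi_j)$ with $j\le\ell$. Since $\delta\ell=d^2$ and $\delta J\le t^*$, this proves (\ref{crowd}).

{\bf Step 3. Conclusion.} We sum (\ref{swap}), using $\E N_d(\Xi_{j+1})\le C$ when $s_j\le d$ and (\ref{crowd}) when $s_j>d$. This gives
$$
\limsup_{n\to\infty}|H_J-H_0|\le C\big(\sqrt\delta\,d^{-3}+\sqrt d\,\big).
$$
Let first $\delta$ and then $d$ tend to $0$.
\end{proof}

\subsection{Preliminary work: the color of one site}\label{onesite}

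Regularity is preserved by translations, so we may assume that the time interval begins at $0$ and that $\eta_0(y)=\vartheta(\eps y/\sigma)$. Define
\begin{align*}
G_\delta(\vartheta,x):={}&\int\varphi_\delta(z-x)\,e_{\vartheta(z)}\,dz\ +\ \delta\,\mu_{\vartheta(x)}\\
&+\int_0^\delta du\int dz\,\varphi_{\delta-u}(z-x)\int\pi_u(dl,dr)\,\gamma_{\vartheta(z+l),\vartheta(z+r)} .
\end{align*}
This vector depends on the model only through $(\gamma,\mu)$.

\begin{lem}\label{expansion}
Start the model from a $\rho$-regular $\vartheta$, and let $\eps^2T\to\delta\in(0,1]$. Let $\Lambda_x$ be the conditional law, given $\vartheta$, of the color read at $x$ at time $T$. Then, uniformly in $\vartheta$ and $x$,
$$
\E\|\Lambda_x-G_\delta(\vartheta,x)\|\le C\rho\,\delta^{3/2}+o(1).
$$
\end{lem}

We first make an observation. For a $\vartheta$-measurable variable $Z$ we have $\E|Z|=\sup_\zeta\E[\zeta Z]$, where $\zeta$ ranges over $\vartheta$-measurable variables with $|\zeta|\le1$. For such $\zeta$, the functions
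\begin{equation}\label{lip}
(x_1,\dots,x_k)\mapsto\E[\zeta;\ \vartheta(x_1)=c_1,\dots,\vartheta(x_k)=c_k]
\end{equation}
are bounded by $1$ and are $\rho$-Lipschitz in each coordinate. Weak convergence is uniform over such functions. Lemma \ref{donsker} therefore has the following consequence.
\begin{itemize}
\item[($*$)] For finitely many points in a bounded interval, the conditional law given $\vartheta$ of the colors of $\eta^0_T$ read at these points is within $o(1)$, in expected norm, of the conditional law of the colors of $\vartheta$ at the ends of coalescing Brownian motions run from these points for time $\delta$. The error is uniform in $\vartheta$ and in the points.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{expansion}]
Let $h^n$ and $\tilde h^n$ be defined as $h$, with $g$ replaced by $g^n$ and $p^n$ respectively. Let $X$ be a walk from the site that is read. Summing the color changes along its voter path and taking expectations, we get the exact formula
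\begin{equation}\label{duhamel}
\Lambda_x=\E[e_{\eta_0(X_T)}\mid\vartheta]+\int_{(0,T]}\E\big[(\kappa_n\tilde h^n+b_nh^n)\big(\eta_{s-}(X_{T-s}+Y)\big)\,\big|\,\vartheta\big]\,\nu(ds).
\end{equation}
In the integrand, $X_{T-s}$, $Y$ and $(\vartheta,\eta_{s-})$ are independent. They come from the updates after time $s$, the update at time $s$, and the past, respectively. By ($*$), the first term of (\ref{duhamel}) is within $o(1)$ of the first term of $G_\delta$.

{\bf Step 1. The bulk term.} By Lemma \ref{density}(2), each color $\eta_{s-}(X_{T-s}+Y_k)$ equals the corresponding color of $\eta^0$, except with probability $C\rho\delta$. The latter is the color of $\vartheta$ at an independent point whose mean distance from $x$ is at most $C(\sqrt\delta+\eps)$. So all $N+1$ colors equal $\vartheta(x)$, except with probability $C\rho\sqrt\delta+o(1)$. Since $\kappa_nT\to\kappa\delta$, the term with $\tilde h^n$ equals $\delta\mu_{\vartheta(x)}$ up to an error of expected norm $C\rho\delta^{3/2}+o(1)$.

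{\bf Step 2. Replacing $\eta$ by $\eta^0$ in the boundary term.} Fix a site $y$, and follow the voter paths from $(y+Y_k,s-)$, $0\le k\le N$, until they have all merged or reach time $0$. Suppose that they meet no active update during this period. If they merge, then both $\eta_{s-}(y+Y)$ and $\eta^0_{s-}(y+Y)$ are constant. If they do not, these two tuples are equal. In either case $h^n$ takes the same value on them.

By Lemma \ref{two} and (A2), the paths have not all merged after time $v$ with probability at most $C(1+v)^{-1/2}$. By Lemma \ref{density}(1), $\alpha\le C\rho\eps^2$. So the exceptional event has probability at most $C\rho\eps^2\sqrt T$. The replacement costs at most $Cb_nT\rho\eps^2\sqrt T\le C\rho\delta^{3/2}$ for large $n$.

{\bf Step 3. The boundary term for $\eta^0$.} Fix $\zeta$ as above, and for $i\ne j$ let
$$
\psi_{i,j}(l,r)=\E[\zeta;\ \vartheta(l)=i,\ \vartheta(r)=j].
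$$
This function is of the form (\ref{lip}) and vanishes on the diagonal. Fix the value of $Y$, let $\eps^2s\to u\in(0,\delta)$, and let $z$ be the position of $(y,s)$. Given the voter paths from $(y+Y,s-)$, the colors of their endpoints are not all equal with probability at most $C\rho\eps\Delta$, where $\Delta$ is the diameter of the endpoints. It follows that
\begin{equation}\label{integrand}
\frac\sigma\eps\,\E\big[\zeta\,h^n(\eta^0_{s-}(y+Y))\,\big|\,Y\big]
\end{equation}
has norm at most $C\rho\max_k|Y_k-Y_0|$, for all $s$ and $n$. It also follows, by Lemma \ref{three}, that three or more endpoints contribute $o(1)$ to (\ref{integrand}). A single endpoint contributes nothing. By Proposition \ref{survive}, (\ref{integrand}) therefore equals
$$
\sum_{i\ne j}\sum_Sw_Y(S)\,h^S_{i,j}\int\psi_{i,j}(z+l,z+r)\,\pi_u(dl,dr)+o(1),
$$
uniformly in $y$, $\vartheta$ and $\zeta$.

As a function of $z$, the last integral is bounded by $\rho$ and is Lipschitz with constant $2\rho/\sqrt{\pi u}$. We may thus put $y=X_{T-s}$ and, by the central limit theorem, replace its position by $x+W_{\delta-u}$. Finally we integrate over $Y$ and $u$ by dominated convergence. By (\ref{betaw}), (\ref{rates}) and $b_n/\eps\to b$, the boundary term tested against $\zeta$ is within $o(1)$ of the third term of $G_\delta$ tested against $\zeta$. Taking the supremum over $\zeta$ in each coordinate ends the proof.
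\end{proof}

\subsection{Proof of Propositions \ref{block} and \ref{first}}\label{blockproof}

\begin{proof}[Proof of Proposition \ref{block}]
Let $\Xi'$ be the set of the $N_d(\Xi)$ points that have a neighbor within distance $d$. In each model, replace the colors at $\Xi'$ by those of $\eta^0$. By Lemma \ref{density}(2), this costs at most $C\rho\delta N_d(\Xi)$ for large $n$.

Divide $\Xi$ into groups, one being $\Xi'$ and the others single points. Apply Lemma \ref{extent} with $k=2$ and $R=d/8$. Except with probability $C\delta^{3/2}d^{-3}|\Xi|+o(1)$, every point of $\Xi$ has all its endpoints at distance less than $d/2$. On this event the clusters of different groups have no common endpoint, so they are disjoint.

Explore these clusters backward in time. Until two groups first collide they use different updates, and so they can be coupled with independent copies, including all the variables attached to the updates. Hence the conditional law of the colors is the product of the conditional laws of the groups, up to $C\delta^{3/2}d^{-3}|\Xi|+o(1)$.

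We compare the products for $A$ and $B$ factor by factor. The factors for $\Xi'$ differ by $o(1)$, by ($*$). The factors for a single point differ by at most $C\rho\delta^{3/2}+o(1)$, by Lemma \ref{expansion}, since $G_\delta$ is the same for both models.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
By Lemma \ref{density}(2), replacing $\eta$ by $\eta^0$ costs at most $C\sqrt\delta\,|\Xi|$ for large $n$. It remains to compare two voter models, and by compactness we may assume that the points of $\Xi$ converge.

Fix $u\in(0,\delta)$ and follow the voter paths back to rescaled time $u$. By Lemma \ref{donsker}, their partition and their distinct positions $z_1,\dots,z_r$ have the same Brownian limit in both models. By Kolmogorov's inequality, they can be continued as independent walks, except with conditional probability
$$
\min\Big\{1,\ Cu\sum_{l\ne l'}|z_l-z_{l'}|^{-2}\Big\}.
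$$
The limit in $n$ of the mean of this quantity tends to $0$ with $u$, because the Brownian motions a.s.\ have no coalescence at time $\delta$.

By (A1) and the local central limit theorem, the rescaled law of the endpoint of a walk from $z$, spread uniformly over the lattice cells, converges in $L^1$ to $\varphi_u(\cdot-z)$. By (A4), the conditional law given $\eta_0$ of the color that it finds converges in probability to $(\varphi_u*\lambda)(z)$, locally uniformly in $z$. With independent continuations, the joint law of the colors thus has the same limit for $A$ and $B$. Now let $u\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)--(4) and of Corollary \ref{interface}}

{\bf Item 2.} For a color $c$ and a compactly supported Lipschitz function $\chi$, let
$$
Z_n(t)=\int\chi(x)\,1_{\theta_n(x,t)=c}\,dx .
$$
Countably many such functionals generate the topology of $\M$. Their mixed moments converge, by item 1 and dominated convergence, with (A4) used at $t=0$. So the finite dimensional distributions in $\M$ converge, and the limits depend only on $(\gamma,\mu,\lambda)$.

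Since $\M$ is compact, Aldous' criterion \cite{Ald78} reduces tightness to showing that $Z_n(\tau_n+u_n)-Z_n(\tau_n)\to0$ in probability for bounded stopping times $\tau_n$ and $u_n\to0$. By the strong Markov property it suffices to prove that
\begin{equation}\label{aldous}
\E|Z_n(u)-Z_n(0)|\le C_\chi(\sqrt u+\eps)^{1/2},\qquad u\le1,
\end{equation}
uniformly over deterministic $\eta_0$ and translates of $\chi$.

Let $T$ be the lattice time corresponding to $u$. Replacing $\eta$ by $\eta^0$ costs $C_\chi\sqrt u$, by Lemma \ref{density}(2). For $\eta^0$, duality shows that the mean of $Z_n(u)$ is obtained from $Z_n(0)$ by translating $\chi$ by a random amount of mean size at most $\sqrt u$. So the mean changes by at most $C_\chi\sqrt u$. The covariance of the color indicators at two sites at distance $y$ is at most the probability that their voter paths meet, which is at most $\min\{1,CT/y^2\}$. The variance is thus at most $C_\chi\eps(1+\sqrt T)$, and (\ref{aldous}) follows.

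\medskip
{\bf Item 3.} By Proposition \ref{beta} and the choice of $b^*$, (\ref{gstar}) defines probability vectors with $g^*_{i,i}=e_i$. Consider the simple VMP on $\{(x,t):x+t\text{ odd}\}$ in which a site whose left and right neighbors at the previous time have colors $i$ and $j$ receives a color with law
$$
(1-b^*\eps-\kappa\eps^2)\,\frac{e_i+e_j}2+b^*\eps\, g^*_{i,j}+\kappa\eps^2p^* .
$$
Theorem 1.1(3) of \cite{NRS17} states that, for i.i.d.\ initial colors with law $\lambda$ and under the scaling $(x,t)\mapsto(\eps x,\eps^2t)$, the finite dimensional distributions of this model converge to those of the CVMP with parameters $(b^*,\kappa,g^*,p^*,\lambda)$.

Relabel the sites by $x=2y+t+1$. The model then has the form (\ref{model}), with $K$ uniform on $\{0,1\}$ and $(Y_1,Y_2)=(0,1)$, and it satisfies (A1)--(A4). Here $m=\sigma=1/2$, so the position of a site is $\eps(x-1)$. A step configuration remains a step under this voter model, and exactly one site samples two different colors. Hence the model has $\beta_{i,j}=g^*_{i,j}-(e_i+e_j)/2$. Its effective rates are therefore the given $(\gamma,\mu)$, and item 1 completes the proof.

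\medskip
{\bf Item 4.} One implication is contained in items 1 and 2. For the other, let $V$ be uniform on $[-1,1]$, and let $\vartheta$ have color $i$ to the left of $V$ and color $j$ from $V$ on, where $i=j$ is allowed. This coloring is $1$-regular. Given $V$, the model started from it satisfies (A4). Let $\Lambda(\delta)$ be the law of $\theta(0,\delta)$, averaged over $V$.

For $l<r$ we have $\P(l<V\le r)\le(r-l)/2$, with equality if $l,r\in[-1,1]$. Lemma \ref{expansion} and $\int(r-l)\,d\pi_u=1$ then give
$$
\Lambda(\delta)=\frac{e_i+e_j}2+\frac\delta2\,(\mu_i+\mu_j+\gamma_{i,j})+o(\delta)\qquad(\delta\to0).
$$
The limits from step profiles thus determine $\mu$, by taking $i=j$, and then $\gamma$. \qed

\begin{proof}[Proof of Corollary \ref{interface}]
By Theorem \ref{main}(2) we may use the simple VMP above, with $\kappa=0$ and a step initial condition. It remains a step. At each update its boundary moves by $\pm\eps$, and it moves to the right with probability $\frac12(1+\eps\gamma_{1,2}(1))$. Donsker's theorem gives the result.
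\end{proof}

\section{Appendix}

\subsection{Finite range perturbations}

\begin{prop}
Let $K$ have finite support and satisfy (A1), and put $f_{x,\eta}=\E\, e_{\eta(x+Y_0)}$. Let $P^\eps_{x,\eta}$ be translation invariant update laws that depend on $\eta$ in a fixed finite window around $x$. Suppose that $(P^\eps_{x,\eta}-f_{x,\eta})/\eps$ converges for every $\eta$, and that $(P^\eps_{x,\eta}-f_{x,\eta})/\eps^2$ converges for constant $\eta$. Then for small $\eps$, $P^\eps$ has the form (\ref{model}) with (A2) and (A3).
\end{prop}

\begin{proof}
Enlarge the window so that it contains the support of $K$, and let $Y_1,\dots,Y_N$ list its sites. Take $b_n=b\eps$ and $\kappa_n=\kappa\eps^2$. On a window of constant color $i$, set $g^n=e_i$ and $p^n=e_i+(P^\eps-e_i)/\kappa_n$. On other windows, set $g^n=p^n=f+(P^\eps-f)/(b_n+\kappa_n)$. These vectors converge and reproduce $P^\eps$. They are probability vectors when $b$ and $\kappa$ are large, because the positive entries of $f$ are bounded away from $0$, and $P^\eps-f\ge0$ wherever $f$ vanishes.
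\end{proof}

\subsection{Rules with two sampled sites. The biased voter model}

\begin{prop}\label{pair}
Let $N=2$, $Z=Y_2-Y_1$ and $\bar g_{i,j}=g_{i,j}-(e_i+e_j)/2$. With $a$ as in (\ref{potential}),
$$
\beta_{i,j}=\frac{\E[a(Z)+Z]}2\,\bar g_{i,j}+\frac{\E[a(Z)-Z]}2\,\bar g_{j,i}+\Big(\frac{\E[Y_1+Y_2]}2-m\Big)(e_j-e_i).
$$
\end{prop}

\begin{proof}
Write $h(c_0,c_1,c_2)=\bar g_{c_1,c_2}+(e_{c_1}+e_{c_2})/2-e_{c_0}$. Given $Y$, the expected numbers of sites with $(c_1,c_2)=(i,j)$ and $(c_1,c_2)=(j,i)$ are $\E_ZD_t^+$ and $\E_ZD_t^-$. By Lemma \ref{two} they tend to $(a(Z)\pm Z)/2$. For the remaining terms, use $\sum_x(e_{\eta(x+y)}-e_{\eta(x)})=y(e_j-e_i)$, which holds whenever $\eta$ equals $i$ far to the left and $j$ far to the right.
\end{proof}

Consider continuous time, with $m=0$, $q=2$, $b=1$ and no bulk noise. At a mark, let $x$ take color $1$ exactly when $x$ or $x+Z$ has color $1$. This is a biased voter model whose selection kernel is the law of $Z$. In the space variable $\eps x$, Corollary \ref{interface} and Proposition \ref{pair} give the limiting interface
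$$
\sigma W_t+\tfrac12\,\E[a(Z)-Z]\,t .
$$
If $Z$ has law $K$, then $\E a(Z)=\sigma^2$ by (\ref{potential}), and we recover the speed $\sigma^2/2$ found in \cite{SSY21}.

This example also shows that (A2) cannot be dropped. Let $Z$ be symmetric with $\E|Z|=\infty$. Under the natural coupling, the set of sites of color $1$ contains the corresponding set for $Z1_{|Z|\le R}$. The speed of the truncated model tends to infinity with $R$, since $a(y)\sim|y|$. From a step initial condition, we therefore have $\P(\theta_n(x,t)=1)\to1$ for every $x$ and every $t>0$.

\subsection{The spatial Lotka--Volterra model}

Let $K$ be symmetric with $K(0)=0$, and let it satisfy (A1) in continuous time. In the model of Neuhauser and Pacala \cite{NP99} near neutrality, a site switches to color $c\in\{1,2\}$ from the other color at rate
$$
f_{x,\eta}(c)+\eps\, s_c\,f_{x,\eta}(c)^2,\qquad s_1,s_2\in\R .
$$

\begin{prop}
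Start with color $1$ on the left and color $2$ on the right. In the sense of Corollary \ref{interface}, and in the variables $(\eps x,\eps^2t)$, the interface converges to $\sigma W_t+\frac14(s_1-s_2)\sigma^2t$.
\end{prop}

\begin{proof}
Run the process at half speed, so that the voter kernel is the average of $K$ and the point mass at $0$. Take $b>\max_c|s_c|$, $b_n=b\eps$ and $\kappa_n=0$. A mark samples $x$, $x+Z$ and $x+Z'$, where $Z,Z'$ are independent with law $K$. If $c=\eta(x+Z)$ differs from $\eta(x)$, the site switches to $c$ with probability $\frac12(1+b^{-1}s_c1_{\eta(x+Z')=c})$. Otherwise it keeps its color. This has the form (\ref{model}), and
$$
b\,\beta_{1,2}(1)=\tfrac12(s_1M_1-s_2M_2),
$$
where $M_c$ is the limiting expected number of sites with $\eta(x+Z)=\eta(x+Z')=c\ne\eta(x)$ in the voter model started from a step.

Reflection combined with exchange of the colors gives $M_1=M_2$. For two colors,
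$$
2\cdot1_{\eta(x+Z)=\eta(x+Z')\ne\eta(x)}=1_{\eta(x)\ne\eta(x+Z)}+1_{\eta(x)\ne\eta(x+Z')}-1_{\eta(x+Z)\ne\eta(x+Z')} .
$$
The expected number of disagreeing pairs at distance $y$ tends to $a(y)$, by duality and Lemma \ref{two}. So $2(M_1+M_2)=2\E a(Z)-\E a(Z-Z')$. By (\ref{potential}) and $K(0)=0$, both expectations equal $\sigma^2$. Thus $M_1=M_2=\sigma^2/4$. Applying Corollary \ref{interface} and restoring the original speed gives the claim.
\end{proof}

\begin{thebibliography}{BMSV06}

\bibitem[Ald78]{Ald78} D. Aldous. Stopping times and tightness. {\it Ann. Probab.} 6 (1978), 335--340.

\bibitem[AS11]{AS11} S.R. Athreya, R. Sun. One-dimensional voter model interface revisited. {\it Electron. Commun. Probab.} 16 (2011), 792--800.

\bibitem[Bel70]{Bel70} B. Belkin. A limit theorem for conditioned recurrent random walk attracted to a stable law. {\it Ann. Math. Statist.} 41 (1970).

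\bibitem[BMSV06]{BMSV06} S. Belhaouari, T. Mountford, R. Sun, G. Valle. Convergence results and sharp estimates for the voter model interfaces. {\it Electron. J. Probab.} 11 (2006), 768--801.

\bibitem[BMV07]{BMV07} S. Belhaouari, T. Mountford, G. Valle. Tightness for the interfaces of one-dimensional voter models. {\it Proc. London Math. Soc.} 94 (2007).

\bibitem[CD95]{CD95} J.T. Cox, R. Durrett. Hybrid zones and voter model interfaces. {\it Bernoulli} 1 (1995).

\bibitem[CDP13]{CDP13} J.T. Cox, R. Durrett, E.A. Perkins. Voter model perturbations and reaction diffusion equations. {\it Ast\'erisque} 349 (2013).

\bibitem[EFS17]{EFS17} A. Etheridge, N. Freeman, D. Straulino. The Brownian net and selection in the spatial $\Lambda$-Fleming--Viot process. {\it Electron. J. Probab.} 22 (2017).

\bibitem[FINR06]{FINR06} L.R.G. Fontes, M. Isopi, C.M. Newman, K. Ravishankar. Coarsening, nucleation, and the marked Brownian web. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).

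\bibitem[KM59]{KM59} S. Karlin, J. McGregor. Coincidence probabilities. {\it Pacific J. Math.} 9 (1959).

\bibitem[NP99]{NP99} C. Neuhauser, S.W. Pacala. An explicitly spatial version of the Lotka--Volterra model with interspecific competition. {\it Ann. Appl. Probab.} 9 (1999).

\bibitem[NRS05]{NRS05} C.M. Newman, K. Ravishankar, R. Sun. Convergence of coalescing nonsimple random walks to the Brownian web. {\it Electron. J. Probab.} 10 (2005).

\bibitem[NRS10]{NRS10} C.M. Newman, K. Ravishankar, E. Schertzer. Marking $(1,2)$ points of the Brownian web and applications. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).

\bibitem[NRS15]{NRS15} C.M. Newman, K. Ravishankar, E. Schertzer. Brownian net with killing. {\it Stochastic Process. Appl.} 125 (2015).

\bibitem[NRS17]{NRS17} C.M. Newman, K. Ravishankar, E. Schertzer. Perturbations of voter model in one-dimension. {\it Electron. J. Probab.} 22 (2017). arXiv:1607.06058.

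\bibitem[RS26]{RS26} K. Ravishankar, K. Saha. Convergence of a drainage network model with branching to the Brownian net. arXiv:2610.40555.

\bibitem[Spi76]{Spi76} F. Spitzer. {\it Principles of Random Walk}, 2nd edition. Springer, 1976.

\bibitem[SS08]{SS08} R. Sun, J.M. Swart. The Brownian net. {\it Ann. Probab.} 36 (2008), 1153--1208.

\bibitem[SSS09]{SSS09} E. Schertzer, R. Sun, J.M. Swart. Special points of the Brownian net. {\it Electron. J. Probab.} 14 (2009).

\bibitem[SSS17]{SSS17} E. Schertzer, R. Sun, J.M. Swart. The Brownian web, the Brownian net, and their universality. In {\it Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge University Press, 2017. arXiv:1506.00724.

\bibitem[SSY19]{SSY19} R. Sun, J.M. Swart, J. Yu. Equilibrium interfaces of biased voter models. {\it Ann. Appl. Probab.} 29 (2019). arXiv:1804.04342.

\bibitem[SSY21]{SSY21} R. Sun, J.M. Swart, J. Yu. An invariance principle for biased voter model interfaces. {\it Bernoulli} 27 (2021). arXiv:1908.02944.

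\bibitem[SSY24]{SSY24} R. Sun, J.M. Swart, J. Yu. Universality of the Brownian net. arXiv:2401.09370.

\end{thebibliography}

\end{document}
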